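\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\osc}{\mathrm{osc}}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent\textbf{#1:} }{\hfill\rule{5pt}{5pt}\par\medskip}

\begin{document}

\title{Backward Particle Approximations of Feynman-Kac Formulae\\ without Strong Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
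\maketitle

\begin{abstract}
We study the backward particle approximation of Feynman-Kac path measures, also called forward filtering backward smoothing. With $N$ particles and time horizon $n$, its error on additive functionals is known to be of order $\sqrt{n/N}+n/N$ when the one-step transition densities are bounded above and below. We prove this optimal rate without that assumption. Our conditions allow multi-step mixing, vanishing or unbounded densities, and non-compact state spaces.

For confining potentials, we show that a Bernstein inequality holds uniformly in the horizon if and only if the particle filter satisfies a simple tightness condition, and we verify this condition for stable linear Gaussian models. We also prove the central limit theorem assuming only that transition densities exist.
\end{abstract}

\section{Introduction}

Consider a Markov chain $(X_n)_{n\ge0}$ on measurable spaces $E_n$, with initial law $\eta_0$ and transitions $M_n$, together with potential functions $G_n:E_n\to(0,1]$. The associated Feynman-Kac path measures are
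\[
\QQ_n(F_n):=\frac{\Gamma_n(F_n)}{\Gamma_n(1)}\qquad\mbox{with}\qquad
\Gamma_n(F_n):=\EE\Big(F_n(X_0,\dots,X_n)\prod_{0\le p<n}G_p(X_p)\Big).
\]
In filtering, $\QQ_n$ is the law of the signal given the observations. In physics, it is the law of a particle conditioned to survive in an absorbing medium. Parameter estimation and the computation of occupation measures both require the integrals of additive functionals
\begin{equation}\label{add}
F_n(x_0,\dots,x_n)=f_0(x_0)+\sum_{1\le q\le n}f_q(x_{q-1},x_q).
\end{equation}

Del Moral, Doucet and Singh \cite{dds} approximate $\QQ_n$ by a backward Markov chain $\QQ_n^N$ running through the successive populations of an $N$-particle system. They prove a central limit theorem under two-sided envelope conditions on the densities of the $M_n$. They also bound the $\mathbb L_r$-error on additive functionals by a multiple of $(n+1)/\sqrt N$, when the model is mixing in $m$ steps and, in addition, the one-step densities are bounded above and below. We call this last requirement \emph{strong mixing}.

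Under strong mixing the rate was later improved to $\sqrt{n/N}+n/N$, in $\mathbb L_2$ in \cite{dds2}, and in $\mathbb L_r$ with exponential inequalities by Dubarry and Le Corff \cite{dlc}; see also \cite{dgmo,dhw}. Dau and Chopin \cite{dc} extended the $\mathbb L_2$ bound to other backward kernels, again under strong mixing. This assumption makes every particle backward transition a strict contraction, whatever the configuration. It fails for Gaussian dynamics, and for chains that need several steps to cross their state space. Beyond strong mixing, the best result we know of is due to Jasra \cite{jasra}. Using the drift conditions of Whiteley \cite{whit} and a bound on the backward densities, he shows that the \emph{asymptotic} variance grows linearly in $n$, and he points out that controlling the particle system itself is a further difficulty. The non asymptotic results of \cite{cdm,dg} on non-compact spaces concern the marginals at the current time.

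In this article we remove strong mixing from the non asymptotic theory. For instance, take a time homogeneous model with a potential bounded below, whose transition has a density and mixes in $m$ steps for some $m$. If the $f_q$ have oscillation at most one, we prove that for all $n\geq0$, $N\ge1$ and $x\ge0$, with probability at least $1-e^{-x}$,
\[
\frac{\big|[\QQ_n^N-\QQ_n](F_n)\big|}{n+1}\le c\left(\sqrt{\frac{1+x}{N(n+1)}}+\frac{1+x}{N}\right).
\]
The same estimate holds for stable, fully observed linear Gaussian models with bounded observations. Under strong mixing, we show that the term $x/N$, which is present in \cite{dlc,dhw}, can be dropped.

The main tool is a semigroup acting on pairs of states. Differences $g(x)-g(x')$ are antisymmetric, so the symmetric part of the product of two transitions can be deleted. The remaining kernel is deterministic, and it dominates the random backward transitions in an averaged sense, for every configuration of the particles.

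Several ingredients come from earlier work. Pairs of chains are used for filter stability in \cite{kv,dfmp,whit}. The idea that stability requires backward transitions charging more than one particle is due to \cite{ow,dc}. We take the telescoping decomposition of the error from \cite{dds}, and its splitting into a martingale and a remainder from \cite{dds2,dlc}.

Section~\ref{models} describes the particle models and section~\ref{results} states the results. Section~\ref{pair} is devoted to the pair semigroup, which is applied to the particle system in section~\ref{part}. The central limit theorem is proved in section~\ref{fluct} and the non asymptotic estimates in section~\ref{nonasymp}.

We close with some notation. We write $\mu(f)$ for an integral, and $Q(f)$ and $\mu Q$ for the two actions of a kernel $Q$. For $h>0$ we set $\Psi_h(\mu)(f)=\mu(hf)/\mu(h)$. We put $(f\otimes g)(x,x')=f(x)g(x')$, $\Delta g(x,x')=|g(x)-g(x')|$ and $\osc(g)=\sup\Delta g$. The uniform norm is $\|\cdot\|$, and $\|\cdot\|_r$ is the $\mathbb L_r$-norm of a random variable. The letter $c$ denotes finite positive constants that may change from line to line. They may depend on the model and on parameters that have been fixed, but never on $n$, $N$, the time indices or the functions $f_q$.

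\section{Description of the models}\label{models}

Set $Q_p(x,dy)=G_{p-1}(x)M_p(x,dy)$ and $Q_{p,q}=Q_{p+1}\cdots Q_q$, with $Q_{p,p}=Id$. The time $p$ marginals of $\Gamma_p$ and $\QQ_p$ are $\gamma_p=\eta_0Q_{0,p}$ and $\eta_p=\Phi_p(\eta_{p-1})$, where $\Phi_p(\mu)=\mu Q_p/\mu(G_{p-1})$.

The particle system $\xi_p=(\xi_p^i)_{1\le i\le N}$ starts from $N$ independent samples of $\eta_0$. Let $\eta_p^N$ be its empirical measure and $\cF_p$ its natural filtration, with $\cF_{-1}$ trivial. Fix parameters $\epsilon_p\in[0,1]$. At time $p$, independently of the others, particle $i$ is kept with probability $\epsilon_pG_p(\xi_p^i)$, and is otherwise replaced by a sample of $\Psi_{G_p}(\eta_p^N)$. It then moves according to $M_{p+1}$. Thus, given $\cF_{p-1}$, the $\xi_p^i$ are independent and the average of their laws is
\[
\nu_p:=\Phi_p(\eta_{p-1}^N),\qquad \nu_0:=\eta_0 .
\]
The non asymptotic theorems use only this property. It implies that, for $\cF_{p-1}$-measurable functions $g$ and $k$, with $k\ge0$ vanishing on the diagonal, and for $r\ge2$,
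\begin{align}
\EE\big((\eta_p^N)^{\otimes2}(k)\mid\cF_{p-1}\big)&\le\nu_p^{\otimes2}(k),\label{two}\\
\EE\big(|(\eta_p^N-\nu_p)(g)|^r\mid\cF_{p-1}\big)&\le c_r\,N^{-r/2}\,\nu_p(|g|^r).\label{mz}
\end{align}
The second bound is the Marcinkiewicz-Zygmund inequality.

Throughout the article we assume that
\[
(H)\qquad M_p(x,dy)=H_p(x,y)\,\lambda_p(dy),
\]
for some $\sigma$-finite measures $\lambda_p$ and measurable functions $H_p$ with values in $[0,\infty)$. This is needed to define the algorithm. The backward transitions are
\[
M_{p,\mu}(y,dx):=\frac{\mu(dx)\,G_{p-1}(x)H_p(x,y)}{\mu(G_{p-1}H_p(\cdot,y))},
\]
with $M_{p,\mu}(y,\cdot):=\mu$ if the denominator is zero or infinite. They satisfy
\begin{equation}\label{dual}
\mu(dx)\,Q_p(x,dy)=(\mu Q_p)(dy)\,M_{p,\mu}(y,dx).
\end{equation}
Let $\cM_n$ be the kernel $\prod_{p=1}^nM_{p,\eta_{p-1}}(x_p,dx_{p-1})$, and let $\cM_n^N$ be the same kernel with $\eta_{p-1}^N$ in place of $\eta_{p-1}$. Iterating \eqref{dual} gives $\QQ_n=\eta_n(dx_n)\cM_n(x_n,\cdot)$. The approximations introduced in \cite{dds} are
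\[
\QQ_n^N:=\eta_n^N(dx_n)\,\cM_n^N(x_n,\cdot),\qquad
\Gamma_n^N:=\gamma_n^N(1)\,\QQ_n^N,\qquad \gamma_n^N:=\Big(\prod_{p<n}\eta_p^N(G_p)\Big)\eta_n^N .
\]

We shall use the following classical result \cite[Corollary 9.3.1]{fk}. As $N\to\infty$, the fields $V_p^N:=\sqrt N(\eta_p^N-\nu_p)$, $p\le n$, indexed by bounded functions, converge jointly in finite dimensional distributions to independent centered Gaussian fields $V_p$. For $\epsilon_{p-1}=0$, the variance of $V_p(f)$ is that of $f$ under $\eta_p$.

\section{Statement of the results}\label{results}

For a bounded function $F_n$ on the path space, put
\[
D_{p,n}(F_n)(x_p):=\int\cM_p(x_p,d(x_0,\dots,x_{p-1}))\prod_{p<q\le n}Q_q(x_{q-1},dx_q)\,F_n(x_0,\dots,x_n).
\]
Our first theorem shows that the envelope condition $(H^+)$ of \cite[Theorem 3.1]{dds} is unnecessary, as are the conditions on the densities in \cite{dgmo,jasra}.

\begin{theo}\label{clt}
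Under $(H)$ alone, the fields $\sqrt N(\Gamma_n^N-\Gamma_n)$ and $\sqrt N(\QQ_n^N-\QQ_n)$, indexed by bounded functions, converge in finite dimensional distributions to
\[
W_n^\Gamma(F_n)=\sum_{p=0}^n\gamma_p(1)V_p(D_{p,n}(F_n))\quad\mbox{and}\quad
W_n^\QQ(F_n)=\frac{W_n^\Gamma(F_n-\QQ_n(F_n))}{\gamma_n(1)}.
\]
\end{theo}

The non asymptotic results involve weight functions $w_p:E_p\to[1,\infty)$ and the sets
\[
C_p(R):=\{x\in E_p:\ w_p(x)\le R\,G_p(x)\}.
\]
On $C_p(R)$ we have $w_p\le R$ and $G_p\ge1/R$. For $y,y'\in C_p(R)$ we measure the overlap of two transitions by
\[
J_p^R(y,y'):=\int_{C_{p+1}(R)}\min\big(H_{p+1}(y,z),H_{p+1}(y',z)\big)\,\lambda_{p+1}(dz),
\]
and we set $J_p^R=0$ outside $C_p(R)^2$. The constants in the following conditions do not depend on $p$.

\begin{itemize}
\item[$(A_1)$] For all $s\ge1$ and $\epsilon>0$, we have $\eta_0(w_0^s)<\infty$ and there is $R$ such that
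\[
Q_{p+1}(w_{p+1}^s)\le\epsilon\,w_p^s+R\,1_{C_p(R)}.
\]
\item[$(A_2)$] There is $R_0$ such that $\eta_0(C_0(R_0))>0$ and $M_{p+1}(x,C_{p+1}(R_0))\ge1/R_0$ for $x\in C_p(R_0)$. There is $m\ge1$ such that, for every $R$ and some $\rho=\rho(R)$,
\[
Q_{p,p+m}(x,A)\le\rho\,Q_{p,p+m}(x',A)\qquad\mbox{for }x,x'\in C_p(R),\ A\subset C_{p+m}(R).
\]
\item[$(A_3)$] There are $R$ and points $x_p\in C_p(R)$ such that $\inf_pQ_{p,p+m}^{\otimes2}(J_{p+m}^R)(x_p,x_p)>0$.
\end{itemize}

Conditions $(A_1)$ and $(A_2)$ are drift and local mixing conditions of the kind used in \cite{dfmp,whit,jasra}. When $w_p\equiv1$, condition $(A_1)$ always holds, and $(A_2)$ asks for mixing on the super-level sets of the potentials. We call this the \emph{confining} case. Condition $(A_3)$ is usually automatic, as the next lemma, proved in the appendix, shows.

\begin{lem}\label{auto}
Condition $(A_2)$ implies $(A_3)$ in each of the following cases:
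\begin{itemize}
\item[(a)] the model and the weight are time homogeneous;
\item[(b)] $m=1$;
\item[(c)] $H_{p+1}\le c$ on $C_p(R_0)\times C_{p+1}(R_0)$ and $\lambda_{p+1}(C_{p+1}(R_0))\le c$, for all $p$.
\end{itemize}
\end{lem}

For a functional \eqref{add} with bounded terms, we write
\[
\cE:=[\QQ_n^N-\QQ_n](F_n),\qquad o_q:=\osc(f_q),\qquad\Sigma_1:=\sum_{q\le n}o_q,\qquad\Sigma_2:=\sum_{q\le n}o_q^2 .
\]
The main result of the article is the following.

\begin{theo}\label{main}
Assume $(A_2)$ and $(A_3)$ with $w_p\equiv1$, and consider the estimates
\begin{equation}\label{bern}
|\EE(\cE)|\le c\,\frac{\Sigma_1}{N}\qquad\mbox{and}\qquad
\|\cE\|_r\le c\left(\sqrt{\frac{r\,\Sigma_2}{N}}+\frac{r\,\Sigma_1}{N}\right)\quad\mbox{for all }r\ge1 .
\end{equation}
\begin{itemize}
\item[(i)] There is $c$ such that \eqref{bern} holds for all $N$, all $n\le e^{N/c}$ and all $F_n$.
\item[(ii)] There is $c$ such that \eqref{bern} holds for all $N$, $n$ and $F_n$ if and only if
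\[
(T)\qquad\exists K<\infty\quad\forall N\ge1\qquad\sup_{p\ge0}\PP\big(\eta_p^N(G_p)<1/K\big)\le Ke^{-N/K}.
\]
\item[(iii)] Condition $(T)$ holds if there are $a\in(0,1)$ and real functions $L_p\ge-\log G_p$ such that
\[
(L)\qquad\eta_0(L_0^3)<\infty\quad\mbox{and}\quad\sup_{p,x}\int M_{p+1}(x,dy)\,\big(L_{p+1}(y)-aL_p(x)\big)_+^3<\infty .
\]
\end{itemize}
\end{theo}

Markov's inequality with $r=1+x$ turns \eqref{bern} into the Bernstein inequality displayed in the introduction. For general weights we obtain the same rate in every $\mathbb L_r$.

\begin{theo}\label{drift}
Assume $(A_1)$--$(A_3)$. For all $r,k\ge1$ there is $c$ such that, for all $N$, all $n\le N^k$ and all $F_n$,
\[
|\EE(\cE)|\le c\,\frac{\Sigma_1}N\qquad\mbox{and}\qquad\|\cE\|_r\le c\left(\sqrt{\frac{\Sigma_2}N}+\frac{\Sigma_1}N\right).
\]
If $\inf_{p,x}G_p(x)>0$, the restriction $n\le N^k$ can be removed.
\end{theo}

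We illustrate these theorems in two situations. The first is the time homogeneous setting of \cite{dds}, with the condition
\[
(M)_m\qquad\inf G>0\quad\mbox{and}\quad M^m(x,\cdot)\le\rho\,M^m(x',\cdot)\quad\mbox{for all }x,x'.
\]
With $w\equiv1$ we have $C_p(R)=E$ for large $R$. Hence $(A_2)$ and $(T)$ hold, and lemma~\ref{auto} gives $(A_3)$.

\begin{cor}\label{homog}
Under $(H)$ and $(M)_m$, for any $m\ge1$, the estimates \eqref{bern} hold for all $n$ and $N$.
\end{cor}

The second is the model on $\mathbb R^d$ in which $X_{p+1}$ is $AX_p$ plus a nondegenerate Gaussian noise, $\eta_0$ is Gaussian, and $G_p(x)=\exp(-|y_p-Bx|^2/2)$ with $\sup_p|y_p|<\infty$. Call $A$ stable if it is a strict contraction for some norm $|\cdot|_*$, that is, if its spectral radius is less than one.

If $B$ is injective, take $w\equiv1$. For large $R$ the sets $C_p(R)$ are uniformly bounded and contain the unit ball, so $(A_2)$ holds with $m=1$. Thus \eqref{bern} holds for any $A$, up to exponentially long horizons. If $A$ is stable, then $(L)$ holds with $L_p=c(1+|x|_*^2)$, and \eqref{bern} holds for all horizons. For unstable $A$ the particle filter itself can diverge \cite{cdm}, so $(T)$ is a real restriction. It is conjectured in \cite{cdm} that, for wells centered at the origin, stability of the free motion is necessary and sufficient for time uniform convergence. Taking $F_n=f(x_n)$, we obtain the sufficiency for nondegenerate quadratic wells.

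If $A$ is stable and $B$ is arbitrary, take $w=e^{|x|_*}$. Then $M(w^s)\le c_sw^{as}$ for some $a<1$, which gives $(A_1)$, and $(A_2)$ holds as before. So theorem~\ref{drift} applies. For the same dynamics and any potentials that are uniformly bounded below, it applies with no restriction on $n$.

Under strong mixing we can sharpen the inequalities of \cite{dlc,dhw} to a Gaussian one.

\begin{prop}\label{gauss}
Suppose that $\inf_{p,x}G_p(x)>0$ and $0<H_p(x,y)\le\rho H_p(x',y)$ for all $p,x,x',y$. If $o_q\le1$ for all $q$, then for all $n$, $N$ and $\epsilon>0$,
\[
\PP\left(\frac{|\cE|}{n+1}\ge\frac cN+\epsilon\right)\le2\exp\left(-\frac{N(n+1)\epsilon^2}c\right).
\]
\end{prop}

The following examples, constructed in the appendix, show that the rate is optimal, that $(A_3)$ cannot be omitted, and that proposition~\ref{gauss} does not extend to $m=2$.

\begin{prop}\label{sharp}
Let $\epsilon_p=0$. There are models and functionals with $o_q\le2$ such that, respectively:
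\begin{itemize}
\item[(i)] $(M)_1$ holds, and $\EE(\cE^2)\ge\frac n{16N}+\big(\frac n{16N}\big)^2$ for all $n$ and $N$;
\item[(ii)] $G_p\equiv w_p\equiv1$, $(A_2)$ holds with $m=2$, and $\EE(\cE^2)\ge N/c$ when $n=N$ is large and even;
\item[(iii)] $(M)_2$ holds, and $\PP(\cE=n)\ge e^{-cN\log N}$ when $n=N\ge2$.
\end{itemize}
\end{prop}

Our results have some limits. The test functions are bounded, whereas the asymptotic variance bound of \cite{jasra} allows unbounded ones. The hypotheses are uniform in time, so in filtering they restrict the observation sequence. Finally, for $n\gg N$ we bound the total error, and we do not claim that the variance alone is of order $n/N$.

\section{A killed pair semigroup}\label{pair}

In this section and in sections \ref{part} and \ref{nonasymp}, we assume $(A_1)$--$(A_3)$ and fix a horizon $n$. For $p\le n$ we set $v_p=Q_{p,n}(1)$ and $v_p^+=\sup(v_p/w_p)$, and we define
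\[
h_p:=v_p/v_p^+,\qquad\theta_p:=v_p^+/v_{p+1}^+,\qquad\Qb_{p+1}:=Q_{p+1}/\theta_p\quad(p<n).
\]
Thus $0<h_p\le w_p$, the function $h_n$ is constant, and $\Qb_{p+1}(h_{p+1})=h_p$. The Markov transitions of the path under $\QQ_n$ are $P_{p+1}(g):=\Qb_{p+1}(h_{p+1}g)/h_p$. We write $\Qb_{p,q}$ and $P_{p,q}$ for the corresponding products.

Estimates of the following kind are standard (compare \cite{whit}). The short proof is in the appendix.

\begin{lem}\label{harnack}
We have $1/c\le\theta_p\le c$. For every $R$ there is $c_R$ such that $h_p\ge1/c_R$ on $C_p(R)$.
\end{lem}

Combine this lemma with $(A_1)$ and the bounds $G_p\le w_p/R+1_{C_p(R)}$, $h_p\le\Qb_{p+1}(w_{p+1})$ and $1_{C_p(R)}\le RG_p$. For all $\epsilon>0$ and $s\ge1$ we get a constant $c$ such that, for $p<n$,
\begin{equation}\label{three}
\Qb_{p+1}(w_{p+1}^s)\le\epsilon w_p^s+c\,h_p,\qquad G_p\le\epsilon w_p+c\,h_p,\qquad h_p\le\epsilon w_p+c\,G_p .
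\end{equation}
Fix $s$ and put $Z_p(\mu):=\mu(w_p^s)/\mu(h_p)$. The first inequality gives $c_0\ge1$ such that
\begin{equation}\label{Z}
Z_0(\eta_0)\le c_0\qquad\mbox{and}\qquad Z_{p+1}(\Phi_{p+1}(\mu))\le\tfrac14Z_p(\mu)+c_0 .
\end{equation}
The other two, with $\epsilon=1/(2K)$, show that for every $K$ there is $K'$ such that, for $p<n$,
\begin{equation}\label{equiv}
Z_p(\mu)\le K\ \Rightarrow\ \mu(w_p^s)\le K'\mu(G_p),\qquad\quad\mu(w_p^s)\le K\mu(G_p)\ \Rightarrow\ Z_p(\mu)\le K'.
\end{equation}
In particular $Z_p(\eta_p)\le2c_0$ and, since $n$ is arbitrary, $\inf_p\eta_p(G_p)>0$.

Let $\Hb_p(x,y)=G_{p-1}(x)H_p(x,y)/\theta_{p-1}$ be the density of $\Qb_p$. We define the \emph{killed pair kernel}
\[
\cK_p((x,x'),d(y,y')):=\big(\Hb_p(x,y)\Hb_p(x',y')-\Hb_p(x',y)\Hb_p(x,y')\big)_+\,\lambda_p(dy)\lambda_p(dy'),
\]
and we put $\cK_{p,q}=\cK_{p+1}\cdots\cK_q$. The difference $\Qb_p^{\otimes2}-\cK_p$ has the density
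\begin{equation}\label{killed}
\min\big(\Hb_p(x,y)\Hb_p(x',y'),\ \Hb_p(x',y)\Hb_p(x,y')\big),
\end{equation}
which is symmetric in $(x,x')$ and, separately, in $(y,y')$. The next lemma says that deleting this part opens a spectral gap. The weight used in its proof follows the idea of Hairer and Mattingly \cite{hm}.

\begin{lem}\label{gap}
There are $\varrho\in(0,1)$, not depending on $n$, and functions $\cW_p$ on $E_p^2$ such that
\[
w_p\otimes w_p\le\cW_p\le c\,w_p\otimes w_p\qquad\mbox{and}\qquad\cK_{p+1}(\cW_{p+1})\le\varrho\,\cW_p .
\]
\end{lem}

\begin{pf}
Let $\ell=m+1$ and $p+\ell\le n$. We omit time indices on $h$ and $w$. By $(A_1)$ and lemma~\ref{harnack}, $\Qb_{p,p+\ell}(w)\le c\,\Qb_{p+1}(w)\le c\,w$. Using $(A_1)$ with a small $\epsilon$, we find $R'$ and $c'$ such that
\[
\cK_{p,p+\ell}(w\otimes w)\le\tfrac12\,w\otimes w+c'\,1_{C_p(R')^2}.
\]
We may take $R'$ larger than the radius $R$ in $(A_3)$.

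The density \eqref{killed} is at least $b(y)b(y')$, where $b=\min(\Hb_p(x,\cdot),\Hb_p(x',\cdot))$. By lemma~\ref{harnack} this gives
\[
\cK_{j+1}(h\otimes h)\le h\otimes h-(J_j^R)^2/c\qquad(j<n).
\]
For $x,x'\in C_p(R')$, condition $(A_2)$ and Jensen's inequality yield
\[
Q_{p,p+m}^{\otimes2}\big((J_{p+m}^R)^2\big)(x,x')\ge\rho(R')^{-2}\Big(Q_{p,p+m}^{\otimes2}(J_{p+m}^R)(x_p,x_p)\Big)^2 .
\]
Since $\cK_{p,p+m}\le\Qb_{p,p+m}^{\otimes2}$, condition $(A_3)$ therefore provides $\kappa>0$ with
\[
\cK_{p,p+\ell}(h\otimes h)\le h\otimes h-\kappa\,1_{C_p(R')^2}.
\]

Put $\beta=\kappa/c'$ and $\cW^0=h\otimes h+\beta\,w\otimes w$. Adding the two estimates and using $h\le w$, we get
\[
\cK_{p,p+\ell}(\cW^0)\le\cW^0-\frac\beta2\,w\otimes w\le\Big(1-\frac\beta{2(1+\beta)}\Big)\cW^0 .
\]
By iteration, $\cK_{p,q}(w\otimes w)\le c\,\varrho_0^{q-p}\,w\otimes w$ for some $\varrho_0<1$ and all $p\le q\le n$. It remains to choose $\varrho\in(\varrho_0,1)$ and to set $\cW_p=\sum_{q=p}^n\varrho^{p-q}\cK_{p,q}(w_q\otimes w_q)$.
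\end{pf}

For a convex nondecreasing function $\psi$ on $[0,\infty)$ with $\psi(0)=0$, we measure the dispersion of a function $g$ under $\mu$ by
\[
\cU_p(\mu,g):=\mu^{\otimes2}\big(\cW_p\,\psi(\Delta g)\big)\big/\mu(h_p)^2 .
\]
The first inequality below replaces the Dobrushin contraction used in earlier work. It requires no closeness between $\mu$ and $\eta_{p-1}$.

\begin{prop}\label{key}
For $1\le p\le n$, any finitely supported probability $\mu$ on $E_{p-1}$ and any bounded $g$,
\begin{equation}\label{back}
\cU_p\big(\Phi_p(\mu),M_{p,\mu}(g)\big)\le\varrho\ \cU_{p-1}(\mu,g).
\end{equation}
For $p\le q\le n$ and any bounded $g$ on $E_q$,
\begin{equation}\label{forw}
(h_p\otimes h_p)\,\Delta P_{p,q}(g)\le c\,\varrho^{q-p}\,\osc(g)\ w_p\otimes w_p .
\end{equation}
\end{prop}

\begin{pf}
Put $g'=M_{p,\mu}(g)$ and $d(y)=\mu(\Hb_p(\cdot,y))$. When $d(y)d(y')>0$,
\[
g'(y)-g'(y')=\int\mu(dx)\mu(dx')\,\frac{\Hb_p(x,y)\Hb_p(x',y')}{d(y)d(y')}\,\big(g(x)-g(x')\big).
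\]
The part \eqref{killed} of the numerator is symmetric in $(x,x')$, so it contributes zero. We may thus replace the numerator by the density $k((x,x'),(y,y'))$ of $\cK_p$. The resulting measure has mass at most one. By Jensen's inequality and $\psi(0)=0$,
\[
d(y)d(y')\,\psi(\Delta g'(y,y'))\le\int\mu(dx)\mu(dx')\,k((x,x'),(y,y'))\,\psi(\Delta g(x,x')).
\]
Integrating against $\cW_p(y,y')\lambda_p(dy)\lambda_p(dy')$, we find
\[
(\mu\Qb_p)^{\otimes2}\big(\cW_p\psi(\Delta g')\big)\le\mu^{\otimes2}\big(\psi(\Delta g)\,\cK_p(\cW_p)\big)\le\varrho\,\mu^{\otimes2}\big(\cW_{p-1}\psi(\Delta g)\big).
\]
Since $\Phi_p(\mu)$ is proportional to $\mu\Qb_p$ and $\mu\Qb_p(h_p)=\mu(h_{p-1})$, this is \eqref{back}.

Next, let $\varphi(y,y')=h_p(y)h_p(y')(g(y)-g(y'))$. The symmetry of \eqref{killed} in $(y,y')$ gives
\[
h_{p-1}(x)h_{p-1}(x')\big(P_p(g)(x)-P_p(g)(x')\big)=\Qb_p^{\otimes2}(\varphi)(x,x')=\cK_p(\varphi)(x,x').
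\]
By iteration, the left side of \eqref{forw} is at most $\osc(g)\,\cK_{p,q}(h_q\otimes h_q)$, and lemma~\ref{gap} applies.
\end{pf}

\section{Particle approximation models}\label{part}

We first recall the telescoping decomposition of \cite{dds}. For $p,q\le n$ define $\cF_{p-1}$-measurable functions $g_{q,p}$ on $E_p$ by $g_{0,0}=f_0$ and
\[
g_{q,p}(z)=\begin{cases}
\int P_{p,q-1}(z,dx)P_q(x,dy)f_q(x,y)&\mbox{if }p<q,\\[2pt]
\int M_{q,\eta_{q-1}^N}(z,dx)f_q(x,z)&\mbox{if }p=q\ge1,\\[2pt]
M_{p,\eta_{p-1}^N}(g_{q,p-1})(z)&\mbox{if }p>q.
\end{cases}
\]
All of them have oscillation at most $o_q$. By \eqref{dual},
\[
\Psi_{h_{p-1}}(\eta_{p-1}^N)(dx)\,P_p(x,dy)=\Psi_{h_p}(\nu_p)(dy)\,M_{p,\eta_{p-1}^N}(y,dx),
\]
so that $\Psi_{h_p}(\nu_p)(g_{q,p})=\Psi_{h_{p-1}}(\eta_{p-1}^N)(g_{q,p-1})$. We also have $\Psi_{h_0}(\eta_0)(g_{q,0})=\QQ_n(f_q)$ and $\Psi_{h_n}(\eta_n^N)(g_{q,n})=\QQ_n^N(f_q)$. With $u_p:=h_p/\nu_p(h_p)$, it follows that
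\begin{equation}\label{tele}
\cE_q:=[\QQ_n^N-\QQ_n](f_q)=\sum_{p=0}^ne_{q,p},\qquad
e_{q,p}:=\frac{\eta_p^N\big(u_p\,[g_{q,p}-\nu_p(u_pg_{q,p})]\big)}{\eta_p^N(u_p)} .
\end{equation}

Over a long horizon the population will sometimes lie in regions of very low potential. We therefore introduce a truncated error which discards the past at such times. Fix $s,K\ge1$, and fix $\delta\in(0,1/2)$ such that
\[
\varrho_1:=\varrho\,(1+\delta)^2/(1-\delta)^2<1 .
\]
Define the events
\[
\cG_p:=\{\eta_p^N(w_p^s)\le K\eta_p^N(G_p)\},\qquad\Omega_p:=\cG_{p-1}\cap\cG_p\cap\{|\eta_p^N(u_p)-1|\le\delta\},
\]
where $\cG_{-1}$ is the sure event. On $\cG_p$ we have $\eta_p^N(G_p)\ge1/K$ and $\eta_p^N(w_p^s)\le K$. Hence $(A_1)$, \eqref{Z} and \eqref{equiv} show that
\begin{equation}\label{good}
\mbox{on }\cG_{p-1}:\qquad\nu_p(w_p^s)\le c,\qquad1/c\le\nu_p(h_p)\le c,\qquad u_p\le c\,w_p .
\end{equation}

Set $\widehat g_{q,p}=g_{q,p}$ for $p\le q$, and $\widehat g_{q,p}=g_{q,p}\,1_{\Omega_q\cap\dots\cap\Omega_{p-1}}$ for $p>q$. With $\chi(z)=1/\max(z,1/2)$, put
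\[
\varphi_{q,p}:=1_{\cG_{p-1}}\,u_p\,[\widehat g_{q,p}-\nu_p(u_p\widehat g_{q,p})],\qquad
\widehat e_{q,p}:=\chi(\eta_p^N(u_p))\ \eta_p^N(\varphi_{q,p}).
\]
The truncated errors are $\widehat\cE_q:=\sum_p\widehat e_{q,p}$ and $\widehat\cE:=\sum_q\widehat\cE_q$. The function $\varphi_{q,p}$ is $\cF_{p-1}$-measurable. It satisfies $\nu_p(\varphi_{q,p})=0$ and
\begin{equation}\label{phi}
|\varphi_{q,p}(y)|\le1_{\cG_{p-1}}\,u_p(y)\int\nu_p(dy')\,u_p(y')\,\Delta\widehat g_{q,p}(y,y')\le1_{\cG_{p-1}}\,o_q\,u_p(y).
\end{equation}
By \eqref{forw} and \eqref{good}, we also have
\begin{equation}\label{future}
|\varphi_{q,p}|\le c\,o_q\,\varrho^{q-p}\,w_p\qquad\mbox{for }p<q .
\end{equation}

\begin{lem}\label{decay}
For all $p,q\le n$ we have $\EE\,\nu_p(|\varphi_{q,p}|)\le c\,o_q\,\varrho_1^{|p-q|}$. For $p\ge q$ we also have
\[
\EE\big(1_{\cG_{p-1}}\,\nu_p^{\otimes2}(\Delta\widehat g_{q,p})\big)\le c\,o_q\,\varrho_1^{p-q}.
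\]
\end{lem}

\begin{pf}
For $p<q$, use \eqref{future}. For $p\ge q$, take $\psi(z)=z$ and let $\alpha_p=\EE(1_{\cG_{p-1}}\cU_p(\nu_p,\widehat g_{q,p}))$. Both expectations in the statement are at most $c\,\alpha_p$, by \eqref{good} and \eqref{phi}. Moreover $\alpha_q\le c\,o_q$. By \eqref{back} and the definition of $\Omega_p$,
\[
\cU_{p+1}(\nu_{p+1},\widehat g_{q,p+1})\le\varrho\,1_{\Omega_p}\,\cU_p(\eta_p^N,\widehat g_{q,p})
\le\frac{\varrho\,1_{\cG_{p-1}}}{(1-\delta)^2}\ \frac{(\eta_p^N)^{\otimes2}(\cW_p\,\Delta\widehat g_{q,p})}{\nu_p(h_p)^2}.
\]
Now \eqref{two} gives $\alpha_{p+1}\le\varrho_1\alpha_p$.
\end{pf}

The truncation costs little, because $\cE_q$ is essentially determined by the times close to $q$. For this reason the next bound involves the largest of the probabilities $\PP(\Omega_p^c)$, and not their sum.

\begin{prop}\label{local}
Let $\pi_N=N^2\varrho_1^N+N\max_{p\le n}\PP(\Omega_p^c)$. There is $c$, not depending on $r$, such that
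\[
\|\cE_q-\widehat\cE_q\|_r\le c\,\big(o_q+\|\widehat\cE_q\|_{2r}\big)\,\pi_N^{1/(2r)}\qquad\mbox{for all }r\ge1 .
\]
\end{prop}

\begin{pf}
We may assume $o_q=1$. Let $\Omega$ be the intersection of the $\Omega_p$ over $0\le p\le n$ with $|p-q|\le N$. Then $\PP(\Omega^c)\le3\pi_N$, and on $\Omega$ we have $\widehat e_{q,p}=e_{q,p}$ for all these $p$. Three sums remain to be bounded.

First, lemma~\ref{decay} gives $\sum_{|p-q|>N}\EE|\widehat e_{q,p}|\le c\,\varrho_1^N$.

Second, suppose $j=q-N>0$. Since $\QQ_n(f_q)=\Psi_{h_j}(\eta_j)(g_{q,j})$, telescoping gives
\[
\sum_{p<j}e_{q,p}=[\Psi_{h_j}(\nu_j)-\Psi_{h_j}(\eta_j)](g_{q,j}).
\]
On $\Omega$ its modulus is at most $c\,\varrho^N$, by \eqref{forw}, \eqref{good} and $Z_j(\eta_j)\le2c_0$.

Third, suppose $j=q+N<n$. Then $\sum_{p>j}e_{q,p}=\eta_n^N(g_{q,n})-\Psi_{h_j}(\eta_j^N)(g_{q,j})$. Both terms are convex combinations of the numbers $g_{q,j}(\xi_j^i)$, so their difference is at most $N^2(\eta_j^N)^{\otimes2}(\Delta g_{q,j})$ in modulus. By \eqref{two} and lemma~\ref{decay}, the expectation of this bound on $\Omega$ is at most $cN^2\varrho_1^N$.

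Thus $Y=|\cE_q-\widehat\cE_q|$ satisfies $\EE\min(Y,1)\le c\,\pi_N$. To conclude, apply the Cauchy-Schwarz inequality to $Y^r\le\min(Y,1)^{1/2}(1+Y^r)$, and note that $Y\le1+|\widehat\cE_q|$.
\end{pf}

\section{Fluctuation properties}\label{fluct}

In this section only $(H)$ is assumed. We follow the scheme of \cite{dds,jasra}, but we treat the remainder in $\mathbb L_1$, where unbiasedness replaces all moment assumptions.

\begin{pf}[Proof of theorem~\ref{clt}]
Let $\|F_n\|\le1$, and define $D_{p,n}^N$ as $D_{p,n}$, with $\cM_p^N$ in place of $\cM_p$. By \eqref{dual}, $\gamma_p^N(1)\,\nu_pD_{p,n}^N=\gamma_{p-1}^ND_{p-1,n}^N$. This yields the martingale decomposition of \cite{dds},
\begin{equation}\label{mart}
\sqrt N(\Gamma_n^N-\Gamma_n)(F_n)=\sum_{p=0}^n\gamma_p^N(1)\,V_p^N\big(D_{p,n}^N(F_n)\big).
\end{equation}
Hence $\EE\,\Gamma_n^N=\Gamma_n$ and $N\,\EE\big([\Gamma_n^N-\Gamma_n](F_n)^2\big)\le n+1$. Truncating, and using unbiasedness for the tail, we deduce that for every $p$
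\begin{equation}\label{lln}
\EE\big|[\Gamma_p^N-\Gamma_p](\phi)\big|\longrightarrow0\qquad\mbox{whenever }\Gamma_p(|\phi|)<\infty .
\end{equation}

Let $d_p^N=(D_{p,n}^N-D_{p,n})(F_n)$. Then $d_0^N=0$ and $\|d_p^N\|\le2$. For $p\ge1$,
\[
\EE\big(\gamma_p^N(1)^2\,V_p^N(d_p^N)^2\big)\le2\,\EE\big(\gamma_p^N(1)\,\nu_p(|d_p^N|)\big)=2\int\lambda_p(dy)\,\EE\big|\Gamma_{p-1}^N(\phi_y)\big|,
\]
where
\[
\phi_y(x_0,\dots,x_{p-1})=G_{p-1}(x_{p-1})H_p(x_{p-1},y)\big[\widetilde F(x_0,\dots,x_{p-1},y)-D_{p,n}(F_n)(y)\big]
\]
and $\widetilde F$ is the integral of $F_n$ against $\prod_{p<q\le n}Q_q(x_{q-1},dx_q)$. The integrand is dominated by
\[
\Gamma_{p-1}(|\phi_y|)\le2\,\gamma_{p-1}(G_{p-1}H_p(\cdot,y)),
\]
which is $\lambda_p$-integrable. Where this bound is finite, the definition of $D_{p,n}$ gives $\Gamma_{p-1}(\phi_y)=0$. By \eqref{lln} and dominated convergence, the integral tends to zero.

We may therefore replace $D_{p,n}^N$ by $D_{p,n}$ in \eqref{mart}. Since $\gamma_p^N(1)\to\gamma_p(1)$ in probability, the first assertion follows from the convergence of the $V_p^N$ and Slutsky's lemma. The second follows from
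\[
[\QQ_n^N-\QQ_n](F_n)=[\Gamma_n^N-\Gamma_n](F_n-\QQ_n(F_n))\big/\gamma_n^N(1).
\]
\end{pf}

\section{Non asymptotic estimates}\label{nonasymp}

By proposition~\ref{local}, it is enough to bound the probabilities $\PP(\cG_p^c)$ and the truncated error. The first task is handled by the following lemma, proved in the appendix.

\begin{lem}\label{tight}
For all $s,k\ge1$ one can choose $K$ so that $\PP(\cG_p^c)\le K(p+1)N^{-k}$ for all $p$ and $N$. The factor $p+1$ can be removed if $\inf_{p,x}G_p(x)>0$.

If $w_p\equiv1$, one can choose $K$ so that $\PP(\cG_p^c)\le K(p+1)e^{-N/K}$. The factor $p+1$ can be removed under $(L)$.
\end{lem}

\begin{pf}[Proof of theorem~\ref{drift}]
Take $s=8r$. By lemma~\ref{tight}, we can choose $K$ so that $\PP(\cG_p^c)\le cN^{-2r-1}$ for all $p\le n$, in both cases of the theorem. Put
\[
A_{q,p}=\eta_p^N(\varphi_{q,p}),\qquad B_p=1_{\cG_{p-1}}(\eta_p^N(u_p)-1).
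\]
By \eqref{mz} and \eqref{good}, $\|B_p\|_{8r}\le cN^{-1/2}$. Hence $\PP(\Omega_p^c)\le cN^{-2r-1}$ and $\pi_N^{1/(2r)}\le c/N$.

By the Cauchy-Schwarz inequality, \eqref{good} and \eqref{phi},
\[
\nu_p(|\varphi_{q,p}|^{4r})\le\nu_p(|\varphi_{q,p}|)^{1/2}\,\nu_p(|\varphi_{q,p}|^{8r-1})^{1/2}\le c\,o_q^{4r-1/2}\,\nu_p(|\varphi_{q,p}|)^{1/2}.
\]
So \eqref{mz} and lemma~\ref{decay} give
\[
\|A_{q,p}\|_{4r}\le c\,o_q\,\varrho_1^{|p-q|/(8r)}N^{-1/2}.
\]
The variables $A_p=\sum_qA_{q,p}$ are martingale differences. Burkholder's inequality and Young's convolution inequality yield
\[
\Big\|\sum_pA_p\Big\|_{2r}\le c\Big(\sum_p\|A_p\|_{2r}^2\Big)^{1/2}\le c\sqrt{\Sigma_2/N}.
\]
Since $|\chi(z)-1|\le2|z-1|$, we also have
\[
\Big\|\widehat\cE-\sum_pA_p\Big\|_{2r}\le2\sum_{p,q}\|A_{q,p}\|_{4r}\|B_p\|_{4r}\le c\,\Sigma_1/N .
\]
Applied to a functional with the single term $f_q$, these bounds give $\|\widehat\cE_q\|_{2r}\le c\,o_q$. Proposition~\ref{local} then shows that $\|\cE-\widehat\cE\|_r\le c\,\Sigma_1/N$. Thus $\cE$ is the sum of the centered variable $\sum_pA_p$ and a remainder of $\mathbb L_r$-norm at most $c\,\Sigma_1/N$, which proves both estimates.
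\end{pf}

For the exponential bounds we need two inequalities for a single sampling step. The second uses Hoeffding's device for $U$-statistics \cite{hoef}. We write
\[
\psi_t(z):=Nt^2z^2+|t|z .
\]

\begin{lem}\label{step}
Let $\zeta^1,\dots,\zeta^N$ be independent, with average law $\nu$ and empirical measure $\nu^N$.
\begin{itemize}
\item[(a)] Let $b\ge1$ and $0\le u\le b$, and let $\chi:[0,\infty)\to[0,b]$ be $b^2$-Lipschitz. If $\nu(\varphi)=0$ and $|t|\,\|\varphi\|\le1/b$, then
\[
\log\EE\exp\big(tN\,\chi(\nu^N(u))\,\nu^N(\varphi)\big)\le2b^3\,\nu\big(\psi_t(|\varphi|)\big).
\]
\item[(b)] If $k$ vanishes on the diagonal and $0\le k\le\delta N/2$, with $\delta\le1$, then
\[
\log\EE\exp\big((\nu^N)^{\otimes2}(k)\big)\le(1+\delta)\,\nu^{\otimes2}(k).
\]
\end{itemize}
\end{lem}

\begin{pf}
(a) Put $Y_i=t\varphi(\zeta^i)$, $S=\sum_iY_i$, $X=\chi(\nu^N(u))S$ and $v=Nt^2\nu(\varphi^2)$. We have $\EE S=0$, and $e^z\le1+z+z^2$ for $|z|\le1$. Hence $\EE e^{\pm bS}\le e^{b^2v}$.

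Deleting the $i$-th term from $\nu^N(u)$ changes $\chi(\nu^N(u))$ by at most $b^3/N$, and makes it independent of $Y_i$. Writing $S=\sum_i(Y_i-\EE Y_i)$, we obtain $|\EE X|\le2b^3|t|\,\nu(|\varphi|)$.

Finally, $e^X\le1+X+2(\cosh X-1)$ and $|X|\le b|S|$. Therefore
\[
\EE e^X\le1+|\EE X|+2(e^{b^2v}-1)\le\exp\big(|\EE X|+2b^2v\big).
\]

(b) We may assume that $k$ is symmetric. Sort the pairs $i<j$ into $N$ classes according to $i+j$ modulo $N$. Within a class the pairs are disjoint, so H\"older's inequality gives
\[
\EE\exp\big((\nu^N)^{\otimes2}(k)\big)\le\prod_{i<j}\Big(\EE e^{2k(\zeta^i,\zeta^j)/N}\Big)^{1/N}.
\]
Now use $e^z\le1+(1+\delta)z$ on $[0,\delta]$, and $\sum_{i\ne j}\EE k(\zeta^i,\zeta^j)\le N^2\nu^{\otimes2}(k)$.
\end{pf}

\begin{prop}\label{laplace}
Suppose that $w_p\equiv1$. For every $K$ there is $c$ such that, for all $n$ and $N$,
\[
\log\EE\exp(tN\widehat\cE)\le c\,(Nt^2\Sigma_2+|t|\Sigma_1)\qquad\mbox{whenever }|t|\Sigma_1\le1/c .
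\]
\end{prop}

\begin{pf}
We use the functionals $\cU_p$ associated with $\psi=\psi_t$. Note that $\psi(bz)\le b^2\psi(z)$ for $b\ge1$, and that $\psi(z+z')\le(1+\delta)\psi(z)+(1+1/\delta)\psi(z')$. Put
\[
\widehat F_p=\sum_{q\le p}\widehat g_{q,p},\qquad\varphi_p=\sum_q\varphi_{q,p},\qquad\widehat e_p=\sum_q\widehat e_{q,p},\qquad d_p=\sum_{q\ge p}\varrho^{q-p}o_q,
\]
and
\[
U_p=1_{\Omega_p}\,\cU_p(\eta_p^N,\widehat F_p),\qquad U_{-1}=0,\qquad U_p'=\cU_p(\nu_p,\widehat F_p).
\]
We claim that, for a suitable constant $\Lambda>0$ and for $|t|\Sigma_1$ small enough,
\begin{equation}\label{super}
\log\EE\big(\exp(tN\widehat e_p+\Lambda U_p)\mid\cF_{p-1}\big)\le\Lambda U_{p-1}+c\,\psi(d_p).
\end{equation}
This proves the proposition by iteration, since $U_n\ge0$ and $\sum_p\psi(d_p)\le c(Nt^2\Sigma_2+|t|\Sigma_1)$.

Outside $\cG_{p-1}$ the left side of \eqref{super} is zero. So we work on $\cG_{p-1}$, where $u_p\le c$, $1/c\le\nu_p(h_p)\le1$ and $1\le\cW_p\le c$. We have
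\[
\widehat F_p=g_{p,p}+1_{\Omega_{p-1}}M_{p,\eta_{p-1}^N}(\widehat F_{p-1}),
\]
with no second term when $p=0$. Hence \eqref{back} gives
\begin{equation}\label{s1}
U_p'\le(1+\delta)\varrho\,U_{p-1}+c\,\psi(d_p).
\end{equation}

By the definition of $\varphi_{q,p}$ and \eqref{future}, we have $\|\varphi_p\|\le c\,\Sigma_1$ and
\[
|\varphi_p(y)|\le c\int\nu_p(dy')\,\Delta\widehat F_p(y,y')+c\,d_p .
\]
By convexity, $\nu_p(\psi(|\varphi_p|))\le c(U_p'+\psi(d_p))$. Lemma~\ref{step}(a), applied with $2t$, then provides a constant $c_1$, not depending on $\Lambda$, such that
\begin{equation}\label{s2}
\tfrac12\log\EE\big(e^{2tN\widehat e_p}\mid\cF_{p-1}\big)\le c_1\big(U_p'+\psi(d_p)\big).
\end{equation}

Choose $\Lambda=c_1/(1-\varrho_1)$. By the definition of $\Omega_p$, we have $2\Lambda U_p\le(\eta_p^N)^{\otimes2}(k)$, where
\[
k=\frac{2\Lambda\,\cW_p\,\psi(\Delta\widehat F_p)}{(1-\delta)^2\,\nu_p(h_p)^2}\le c\,\psi(\Sigma_1).
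\]
When $|t|\Sigma_1$ is small enough, $k\le\delta N/2$, and lemma~\ref{step}(b) gives
\begin{equation}\label{s3}
\tfrac12\log\EE\big(e^{2\Lambda U_p}\mid\cF_{p-1}\big)\le\Lambda\,\frac{1+\delta}{(1-\delta)^2}\,U_p'.
\end{equation}
By the Cauchy-Schwarz inequality and \eqref{s1}--\eqref{s3}, the left side of \eqref{super} is at most
\[
(c_1+\Lambda\varrho_1)U_{p-1}+c\,\psi(d_p).
\]
Since $c_1+\Lambda\varrho_1=\Lambda$, the claim follows.
\end{pf}

\begin{pf}[Proof of theorem~\ref{main}]
Assertion (iii) is contained in lemma~\ref{tight}. In case (i), by the same lemma, or under $(T)$, we can fix $K$ so that $\PP(\cG_p^c)\le ce^{-N/c}$ for all $p\le n$. By \eqref{good} and Hoeffding's inequality, the same type of bound holds for $\PP(\Omega_p^c)$, and hence for $\pi_N$. Thus $\pi_N^{1/(2r)}\le c\,r/N$ for all $r\ge1$.

In proposition~\ref{laplace}, Jensen's inequality and $t\to0^\pm$ give $|\EE\widehat\cE|\le c\,\Sigma_1/N$. Chernoff's bound, with $|t|=\min(\sqrt{x/(N\Sigma_2)},\,1/(c\Sigma_1))$, gives
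\[
\PP\Big(|\widehat\cE|>c\big(\sqrt{x\Sigma_2/N}+(1+x)\Sigma_1/N\big)\Big)\le2e^{-x}\qquad(x>0).
\]
Integrating this tail, we see that $\widehat\cE$ satisfies \eqref{bern}. In particular, $\|\widehat\cE_q\|_{2r}\le c\,o_q$ for $r\le N$. For such $r$, proposition~\ref{local} yields $\|\cE-\widehat\cE\|_r\le c\,r\Sigma_1/N$, so $\cE$ satisfies \eqref{bern} as well. For $r>N$ the estimate is trivial, since $|\cE|\le\Sigma_1$.

Conversely, suppose that \eqref{bern} holds for all $n$. Apply it to $F_n=G_n(x_n)$, with $r=\alpha N$. If $\alpha$ is small enough and $\alpha N\ge1$, then
\[
\|(\eta_n^N-\eta_n)(G_n)\|_r\le\frac1{2e}\inf_p\eta_p(G_p).
\]
The infimum is positive, as noted after \eqref{equiv}. Markov's inequality now gives $(T)$.
\end{pf}

\begin{pf}[Proof of proposition~\ref{gauss}]
Conditions $(A_1)$--$(A_3)$ hold with $w_p\equiv1$ and $m=1$. By lemma~\ref{harnack}, $1/b\le u_p\le b$ for some constant $b$. Since $M_{p,\mu}(y,\cdot)\ge\Psi_{G_{p-1}}(\mu)/\rho$, we have $\osc(g_{q,p})\le(1-1/\rho)^{p-q}$ for $p\ge q$. Together with \eqref{forw}, this gives $\osc(\sum_qg_{q,p})\le c$.

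Apply lemma~\ref{step}(a), with $\chi(z)=1/\max(z,1/b)$, to the untruncated terms $e_p=\sum_qe_{q,p}$ of \eqref{tele}. For $|t|\le1/c$ we get
\[
\log\EE(e^{tNe_p}\mid\cF_{p-1})\le c(Nt^2+|t|).
\]
This extends to all $t$, because $|e_p|\le c$. Summing over $p$ and applying Chernoff's bound completes the proof.
\end{pf}

\section*{Appendix}

Put $\kappa_0=R_0^{-2}$. By $(A_2)$, the sets $C_p(R_0)$ are nonempty, and $Q_{p+1}(x,C_{p+1}(R_0))\ge\kappa_0$ for $x\in C_p(R_0)$.

\subsection*{Proof of lemma~\ref{auto}}

Pick $x_p\in C_p(R_0)$, independent of $p$ in case (a), and let $\mu=Q_{p,p+m}(x_p,\cdot)$. Then $\mu(C_{p+m}(R_0))\ge\kappa_0^m$.

(a) Since $\int\lambda(dz)\,\mu(H(\cdot,z))>0$, the set of $z$ for which $\mu(H(\cdot,z)>0)>0$ has positive $\lambda$-measure. Hence
\[
\int\mu(dy)\mu(dy')\lambda(dz)\,\min(H(y,z),H(y',z))>0 .
\]
By monotone convergence, $\mu^{\otimes2}(J^R)>0$ for large $R$.

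(b) For $y,y'\in C_j(R_0)$, we have $M_{j+1}(y,\cdot)\le R_0\rho(R_0)M_{j+1}(y',\cdot)$ on $C_{j+1}(R_0)$. Thus $J_j^{R_0}\ge\kappa_0/\rho(R_0)$ on $C_j(R_0)^2$.

(c) Use $\min(x,x')\ge xx'/c$ on $[0,c]^2$, and then the Cauchy-Schwarz inequality in $z$. This gives $\mu^{\otimes2}(J_{p+m}^{R_0})\ge c^{-2}(\kappa_0^m/R_0)^2$.\hfill\rule{5pt}{5pt}

\subsection*{Proof of lemma~\ref{harnack}}

Choose $c_1\ge1$ with $Q_{p+1}(w_{p+1})\le c_1w_p$, and let $v_p^-=\inf_{C_p(R_0)}v_p$. Then
\[
v_p^-\ge\kappa_0v_{p+1}^-,\qquad v_p^+\le c_1v_{p+1}^+,\qquad v_p^-\le R_0v_p^+,\qquad v_p^+\le1=v_n^- .
\]
Let $R\ge R_0$ be given by $(A_1)$ for $s=1$ and $\epsilon=\kappa_0^{m+1}/(2c_1^m)$. For $j<n$ we have $v_j\le\epsilon v_{j+1}^+w_j$ outside $C_j(R)$.

Suppose $p+m<n$. For $x\in C_p(R)$, split $v_p(x)=Q_{p,p+m}(v_{p+m})(x)$ according to $C_{p+m}(R)$ and its complement. By $(A_2)$,
\[
v_p(x)\le\rho(R)\,v_p^-+\epsilon c_1^m\,v_{p+m+1}^+\,w_p(x).
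\]
Outside $C_p(R)$ this bound holds even without the first term. Therefore
\[
v_p^+/v_p^-\le\rho(R)+\tfrac12\,v_{p+m+1}^+/v_{p+m+1}^- .
\]
For $p\ge n-m$ the ratio is at most $\kappa_0^{-m}$. Hence $v_p^+\le c\,v_p^-$ for all $p$, and the bounds on $\theta_p$ follow.

Now let $R\ge R_0$ be arbitrary and $x\in C_p(R)$. By $(A_2)$, $Q_{p,p+m}(x,C_{p+m}(R_0))\ge\kappa_0^m/\rho(R)$. If $p+m\le n$, this gives $v_p(x)\ge\kappa_0^mv_{p+m}^-/\rho(R)\ge v_p^+/c_R$. Otherwise $h_p(x)\ge v_p(x)\ge Q_{p,p+m}(1)(x)\ge\kappa_0^m/\rho(R)$.\hfill\rule{5pt}{5pt}

\subsection*{Proof of lemma~\ref{tight}}

The event $\cG_p$ does not involve the horizon, so we may take $n=p+1$. Let $\tau$ be the first time $j\le p$ at which
\[
\eta_j^N(h_j)<\tfrac34\nu_j(h_j)\qquad\mbox{or}\qquad\eta_j^N(w_j^s)>\tfrac32\nu_j(w_j^s),
\]
with $\tau=p+1$ if there is none. By \eqref{Z} and induction, $Z_j(\nu_j)\le2c_0$ for $j\le\tau$, and $Z_j(\eta_j^N)\le4c_0$ for $j<\tau$. By \eqref{equiv}, $\cG_j$ holds for all $j<\tau$ once $K$ is large. For such $j$, $\eta_j^N(G_j)$ is bounded below, so $(A_1)$ gives, for every $s'\ge1$,
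\[
\nu_{j+1}(w_{j+1}^{s'})\le\tfrac12\eta_j^N(w_j^{s'})+c_{s'} .\tag{$*$}
\]
Consequently $\EE(\nu_j(w_j^{2ks})1_{\tau\ge j})\le c$. On $\{\tau\ge j\}$ we have $\nu_j(h_j)\ge1/(2c_0)$ and $\nu_j(w_j^s)\ge1$. So \eqref{mz}, with exponent $2k$, gives $\PP(\tau=j)\le cN^{-k}$ for $j\le p$. If $w_p\equiv1$, Hoeffding's inequality gives $\PP(\tau=j)\le e^{-N/c}$ instead. Summing over $j$ proves the two bounds with the factor $p+1$.

If the potentials are bounded below, $(*)$ holds at all times. Then $\EE\,\nu_j(w_j^{2ks})\le c$ and
\[
\eta_p^N(w_p^s)\le c+\sum_{j\le p}2^{j-p}\big|(\eta_j^N-\nu_j)(w_j^s)\big|.
\]
By \eqref{mz}, the sum has $\mathbb L_{2k}$-norm at most $cN^{-1/2}$, and Markov's inequality concludes.

Finally, assume $w_p\equiv1$ and $(L)$. We show that the population recovers from a bad configuration much faster than it leaves a good one.

\emph{A lower bound on $h_j$.} By $(L)$, $M_{j+1}(L_{j+1})\le aL_j+c_2$ for some $c_2$. Put $\beta=2/(1-a)$. By lemma~\ref{harnack}, there is $\alpha\ge0$ such that $h_j\ge e^{-\alpha}$ on $\{L_j\le\beta c_2\}$. We claim that $-\log h_j\le\alpha+\beta L_j$. This holds for $j=n$, as $h_n=1$. If it holds at time $j+1$, then $\theta_j\le1$ and Jensen's inequality give
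\[
-\log h_j\le L_j+\alpha+\beta(aL_j+c_2)=\alpha+\beta L_j-(L_j-\beta c_2).
\]
This proves the claim on $\{L_j>\beta c_2\}$, and elsewhere it holds by the choice of $\alpha$.

\emph{Staying and climbing.} Put $z_j=\eta_j^N(h_j)\in(0,1]$ and $z_*=1/(4c_0)$. By \eqref{Z}, $\nu_0(h_0)\ge2z_*$ and $\nu_{j+1}(h_{j+1})\ge2\min(z_j,z_*)$. By Hoeffding's inequality, $\PP(z_0<z_*)$ and $\PP(z_j\ge z_*>z_{j+1})$ are at most $e^{-2Nz_*^2}$. A $[0,1]$-valued variable with mean at least $\mu$ is at least $3\mu/4$ with probability at least $\mu/4$. Hence
\[
\PP\big(z_{j+1}\ge\tfrac32\min(z_j,z_*)\mid\cF_j\big)\ge\tfrac12\min(z_j,z_*).
\]
So if $z_j\ge e^{-y}$, where $e^{-y}\le z_*$, then $z_{j+\lceil3y\rceil}\ge z_*$ with conditional probability at least $(e^{-y}/2)^{\lceil3y\rceil}$.

\emph{Returning.} Let $\overline L_j=\max_iL_j(\xi_j^i)$. By $(L)$,
\[
\EE(\overline L_{j+1}\mid\cF_j)\le a\overline L_j+\Big(N\nu_{j+1}\big((L_{j+1}-a\overline L_j)_+^3\big)\Big)^{1/3}\le a\overline L_j+cN^{1/3}.
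\]
Similarly $\EE\overline L_0\le cN^{1/3}$, and thus $\EE\overline L_j\le cN^{1/3}$ for all $j$. Suppose $\overline L_j\le e^N$. After $\lceil N/\log(1/a)\rceil$ further steps, with conditional probability at least $1/2$, we have $\overline L\le cN^{1/3}$ and therefore $z\ge e^{-cN^{1/3}}$. Combining this with the climbing estimate, we find an integer $\ell\le cN$ and a constant $c_3$ such that
\[
\PP(z_{j+\ell}\ge z_*\mid\cF_j)\ge e^{-c_3N^{2/3}}\qquad\mbox{on }\{\overline L_j\le e^N\}.
\]

Let $J=\lceil Ne^{c_3N^{2/3}}\rceil$. If $p\le J\ell$, then $\PP(z_p<z_*)\le(J\ell+1)e^{-2Nz_*^2}$. Otherwise, consider the $J$ attempts starting at times $p-J\ell,\dots,p-\ell$. If $z_p<z_*$, then either $\overline L>e^N$ at the start of some attempt, or all attempts start with $\overline L\le e^N$ and fail, or $z$ drops below $z_*$ after a success. Hence
\[
\PP(z_p<z_*)\le cJN^{1/3}e^{-N}+e^{-N}+J\ell\,e^{-2Nz_*^2}.
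\]
In both cases $\PP(z_p<z_*)\le ce^{-N/c}$, and \eqref{equiv} concludes.\hfill\rule{5pt}{5pt}

\subsection*{Proof of proposition~\ref{sharp}}

(i) Let $E=\{0,1\}$, let $\eta_0$ and $M(x,\cdot)$ be uniform, and take $G(x)=(1+x)/2$ and $F_n=\sum_{p<n}x_p$. Then $\QQ_n^N(F_n)=\sum_{p<n}\phi(Y_p)$, where $\phi(y)=2y/(1+y)$ and the $NY_p$ are independent binomial variables with parameters $(N,1/2)$. Also $\QQ_n(F_n)=n\phi(1/2)$. On $[0,1]$ we have $\phi'\ge1/2$ and $\phi''\le-1/2$. So each term has variance at least $1/(16N)$ and bias at most $-1/(16N)$.

For (ii) and (iii), let $G_p\equiv1$. A state is a triple $(a,b,\sigma)\in\mathbb N^2\times\{-1,1\}$, and we call $b$ its label. Under $M_p$ it jumps to $(b,b',\sigma')$, where $b'$ has some law $\mu_p$ and $\sigma'$ is an independent uniform sign. Initially $a=1$, the label has law $\mu_0$, and the sign is independent and uniform. The two-step transitions do not depend on the starting point. The backward transition from a particle is uniform over the previous particles whose label equals its first coordinate. It therefore selects the true parent whenever the label of that parent is unique. Sums of signs have mean zero under $\QQ_n$.

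(ii) Let $\mu_p$ be uniform on $2^p$ points, and take $n=N$ and $F_n=\sum_{n/2\le p\le n}\sigma_p$. Outside an event of probability at most $N^22^{-N/2}$, the labels are distinct at each of these times. Then $\QQ_n^N(F_n)$ equals the average of $F_n$ over the $N$ ancestral lines. This average is bounded by $N$. The signs are independent of the genealogy, so its second moment is
\[
\sum_{n/2\le p\le n}\big(1-(1-1/N)^{n-p+1}\big)\ge N/c .
\]
Hence $\EE(\cE^2)\ge N/c-N^42^{-N/2}$.

(iii) Let $\mu_p(k)=2^{-k}$ for $k\ge1$, and take $F_n=\sum_{p<n}\sigma_p$. Choose $k$ with $1/(4N)<2^{-k}\le1/(2N)$. At each time $p<n$, with conditional probability at least $1/(16N^2)$, particle $1$ has sign $+1$, is the only particle with label $k$, and descends from particle $1$ if $p\ge1$. At time $n$, all particles descend from particle $1$ with probability $N^{-N}$. On the intersection of these events $\cE=n$. Thus $\PP(\cE=n)\ge(16N^2)^{-n}N^{-N}$.\hfill\rule{5pt}{5pt}

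\end{document}
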